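\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
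\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A Chevalley--Shephard--Todd theorem for Hopf algebras]{A Chevalley--Shephard--Todd theorem for group-theoretical Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a group-theoretical semisimple Hopf algebra, such as a bicrossed product, acting homogeneously and inner-faithfully on a Cohen--Macaulay quantum polynomial ring $A$. We define quasi-reflections in $H$ by means of trace series. If the Grothendieck ring of $H$ is commutative, and more generally under a commutation condition on the modules $A_i$, we prove that $A^H$ is Artin--Schelter regular if and only if $H$ is generated by quasi-reflections. The algebra $A$ may have any dimension, and nothing is assumed about its relations or its center.
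\end{abstract}

\maketitle

\section*{Introduction}

We work over $\kk=\mathbb{C}$. By the theorem of Chevalley \cite{Ch} and Shephard and Todd \cite{ST}, a finite linear group has a polynomial ring of invariants exactly when it is generated by pseudo-reflections. A question about an infinite-dimensional algebra is thereby reduced to a finite check on eigenvalues.

In noncommutative invariant theory the polynomial ring is replaced by an Artin--Schelter (AS) regular algebra. The closest analogs are the quantum polynomial rings, which have Hilbert series $(1-t)^{-n}$. Kirkman, Kuzmanovich and Zhang \cite{KKZ1} call an automorphism of such a ring a quasi-reflection if its trace series is $(1-t)^{1-n}(1-\zeta t)^{-1}$ with $\zeta\ne1$. In \cite{KKZ2} they proved the analog of the Chevalley--Shephard--Todd Theorem for all finite groups acting on skew polynomial rings, and for abelian groups acting on all quantum polynomial rings.

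Noncommutative algebras also have symmetries that do not come from groups. A semisimple Hopf algebra $H$ acting inner-faithfully on $A$ is a \emph{reflection Hopf algebra} for $A$ if $A^H$ is AS regular \cite{KKZ3}. Whether there is a Chevalley--Shephard--Todd Theorem for Hopf actions was asked in \cite[Question 0.4]{KKZ2}, where no statement was conjectured; see also the survey \cite{Ki}. Ferraro, Kirkman, Moore and Won \cite{FKMW1} found three infinite families of reflection Hopf algebras by computing the invariants of each action. They asked which properties characterize such actions, and when a bicrossed product is a reflection Hopf algebra. Later work treats Hopf algebras of dimension sixteen \cite{FKMW2}, duals of groups acting in dimension three \cite{BR}, examples coming from the Yang--Baxter equation \cite{Cr}, and the Jacobian of an action already known to have regular invariants \cite{KZ}.

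We propose the following notion of reflection.

\begin{definition}\label{def:qr}
Let $H$ act on a quantum polynomial ring $A$ of dimension $n$. A central element $u\in H$ is a \emph{central quasi-reflection} if there is a scalar $\zeta\neq1$ such that
\[
\sum_{i\ge0}\tr(u|_{A_i\otimes X})\,t^i=\frac{\tr(u|_X)}{(1-t)^{n-1}(1-\zeta t)}
\]
for every finite-dimensional $H$-module $X$. We say that $H$ is \emph{generated by quasi-reflections} if the elements $u-\epsilon(u)$, for all such $u$, generate the ideal $\ker\epsilon$.
\end{definition}

For $H=\kk G$, the central quasi-reflections span the same space as the class sums of the quasi-reflections of \cite{KKZ1}. The condition then says that these generate $G$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A$ be a Cohen--Macaulay quantum polynomial ring of dimension $n$. Let $H$ be a group-theoretical semisimple Hopf algebra acting on $A$ homogeneously and inner-faithfully. Assume that the Grothendieck ring $K_0(H)$ is commutative or, more generally, that Hypothesis \ref{hyp} holds. Then the following are equivalent.
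\begin{enumerate}
\item $A^H$ is AS regular.
\item $H$ is generated by quasi-reflections.
\item For every nontrivial simple $H$-module $X$, the series
\[
\Hilb\,(A\otimes X)^H-(\dim X)\Hilb A^H
\]
has a pole of order $n-1$ at $t=1$.
\end{enumerate}
\end{theorem}

All known quantum polynomial rings are Cohen--Macaulay, and all bicrossed products $\kk^G\#^\tau_\sigma\kk K$ are group-theoretical \cite{Na}. The theorem applies to \emph{every} homogeneous inner-faithful action on such a ring of the following Hopf algebras:
\begin{itemize}
\item quasitriangular group-theoretical Hopf algebras, including Drinfeld doubles of groups and twists of group algebras;
\item the families $H_{2n^2}$, $\mathcal B_{4m}$, and $\mathcal A_{4m}$ with $m$ odd, studied in \cite{FKMW1}.
\end{itemize}
For a group algebra it is the statement of \cite[Conjecture 0.2]{KKZ2} for Cohen--Macaulay algebras. Conditions (2) and (3) depend only on the classes of $A_1,\dots,A_n$ in $K_0(H)$, so no invariants need to be computed. When (2) fails, we still obtain a canonical subalgebra between $A^H$ and $A$ over which $A$ is free (Theorem \ref{thm:free}).

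Our method is as follows. Chevalley's proof divides by the linear form that defines a reflecting hyperplane. In the Hopf setting no such form is given. We replace it by an injective map between equivariant free $A$-modules whose cokernel has no invariants. The inverse of this map plays the part of a divided difference operator \cite{De}. To find these maps we pass to a module category attached to a cyclic group, where exactly two configurations can occur.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Case & Maps constructed & Section\\
\hline\hline
transitive & a single linear map in rank one & \ref{sec:trans}\\
\hline
dihedral & maps of rank one or two and higher degree & \ref{sec:dih}\\
\hline
\end{tabular}
\end{center}

That a trace series is the reciprocal of a polynomial is due to Jing and Zhang \cite{JZ}. It was used to study quasi-reflections in \cite{KKZ1}, and recently in \cite{LZ}. Matrix Hilbert series were studied in \cite{RR}, and the role of normal adjacency matrices in \cite{GR}. Section \ref{sec:trans} is modeled on the cycle of simple modules of a hereditary order.

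The theorem does not settle the problem for all Hopf algebras. It is also a criterion for a given action, not a list of the Hopf algebras that admit one. Example \ref{ex:cubic} shows that (3) does not imply (1) for arbitrary AS regular algebras and arbitrary $H$. We leave the following open.

\begin{question}
Are (1) and (3) equivalent for every semisimple Hopf algebra acting homogeneously and inner-faithfully on a quantum polynomial ring?
\end{question}

Section \ref{sec:back} contains background. Section \ref{sec:red} reduces the construction to the two cases above, which are treated in Sections \ref{sec:trans} and \ref{sec:dih}. The main theorem is proved in Section \ref{sec:inv}, and Section \ref{sec:app} gives applications and the example.

\section{Background}\label{sec:back}

We use the terminology of \cite{EGNO} for fusion categories and module categories. From here through Section \ref{sec:inv}, $A$ and $H$ are as in Theorem \ref{thm:main}, and $\cC$ is the category of finite-dimensional left $H$-modules.

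\subsection{Quantum polynomial rings}

A connected graded algebra $A$ is \emph{AS regular} if it has finite GK dimension and finite global dimension $n$, and $\Ext_A^i(\kk,A)$ is one-dimensional for $i=n$ and zero otherwise. It is a \emph{quantum polynomial ring} of dimension $n$ if it is also a noetherian domain with Hilbert series $(1-t)^{-n}$. It is \emph{Cohen--Macaulay} if
\[
\min\{i:\Ext^i_A(N,A)\ne0\}=n-\GKdim N
\]
for every nonzero finitely generated graded module $N$.

A quantum polynomial ring is Koszul, and its Koszul dual is Frobenius \cite[Section 5]{Sm}. Put $V=A_1$, and let $A\otimes E_k$, with $E_k\subseteq V^{\otimes k}$, be the terms of the Koszul resolution of $\kk$. Then $E_k$ is an $H$-module of dimension $\binom nk$, and $E_2$ is the kernel of $V\otimes V\to A_2$. The module $\nu=E_n$ is one-dimensional, and $E_k^*\otimes\nu\cong E_{n-k}$. We write a module and its class in $K_0(H)$ with the same letter. The series
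\[
h(t)=\sum_{i\geq0}A_it^i\qquad\text{and}\qquad p(t)=\sum_{k=0}^n(-t)^kE_k
\]
are mutually inverse. Since the action is inner-faithful, every simple $H$-module occurs in a tensor power of $V$ \cite{PQ}. We also need the following standard fact.

\begin{lemma}[{\cite[Lemmas 1.10 and 1.11]{KKZ1}, \cite[Lemma 3.3]{KKZ3}}]\label{lem:free}
The ring $A^H$ is AS regular if and only if $A$ is a free left $A^H$-module.
\end{lemma}

\subsection{Group-theoretical Hopf algebras}

To say that $H$ is \emph{group-theoretical} means that $\cC$ has an indecomposable semisimple module category $\cM$ for which every simple $\cC$-module endofunctor is invertible. These functors form a finite group $\Gamma$, which permutes the simple objects of $\cM$ transitively.

Fix a simple object $o$, and let $K\subseteq\Gamma$ be its stabilizer. A choice of isomorphisms $\gamma(o)\cong o$ for $\gamma\in K$ determines an action of $K$ on $\cM$ for which $o$ is equivariant. For a subgroup $J\subseteq K$, let $\cM^J$ be the $\cC$-module category of $J$-equivariant objects. By the double centralizer theorem \cite[Section 7.12]{EGNO}, the functor $X\mapsto X\otimes o$ is an equivalence $\cC\to\cM^K$. Restriction $\cC\to\cM^J$ is again given by $X\mapsto X\otimes o$, and has a two-sided adjoint $\Ind$. In particular $\cM^J$ is indecomposable.

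The $H$-modules $X$ for which $X\otimes o$ is a multiple of $o$ in $\cM$ form a copy of $\Rep K$ inside $\cC$. For a bicrossed product $\kk^G\#^\tau_\sigma\kk K$ one can take these to be the modules over the quotient $\kk K$ \cite{Na}.

\begin{hypothesis}\label{hyp}
For some choice of $\cM$, the classes $A_i\in K_0(H)$ commute with one another and with the classes of the objects of $\Rep K$.
\end{hypothesis}

Since $h(t)=p(t)^{-1}$, the same is then true of the classes $E_k$.

\subsection{Modules and Hilbert series}

Fix $J\subseteq K$. We call the simple objects of $\cM^J$ \emph{vertices}. The complexified Grothendieck group of $\cM^J$ has a Hermitian product, linear in the first variable, for which the vertices are orthonormal. We write $x(z)=\la x,z\ra$. A class $X\in K_0(H)$ acts on this space, with adjoint $X^*$. The matrix of $V$ is nonnegative and irreducible.

The \emph{rank} $\rho(z)$ of a vertex is its length as an object of $\cM$. We also regard $\rho$ as a vector, and write $\rho(x)=\la x,\rho\ra$. Because $\Gamma$ is transitive, the Frobenius--Perron vector of $\cM$ is constant. Hence $\rho(X\otimes z)=(\dim X)\rho(z)$.

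By a \emph{module} we mean a finitely generated graded left $A$-module $N=\bigoplus N_i$ in $\cM^J$. For an object $z$ put $P_z=A\otimes z$. This module is projective, and $\Hom(P_z,N)_d=\Hom(z,N_d)$. Applying $\Ind$ and forgetting $H$ is an exact faithful functor to graded $A$-modules, and it takes $P_z$ to a free module of rank $[K:J]\rho(z)$. So modules are noetherian and have finite projective resolutions. Consequently
\[
[N](t):=\sum_iN_it^i=h(t)\,b_N(t),
\]
where the Laurent polynomial $b_N(t)$ is the alternating sum of the generators of a resolution. We treat $t$ as a real variable.

The \emph{rank} of $N$ is the nonnegative integer $\rho(b_N(1))$. If it is zero, the \emph{multiplicity} of $N$ is the nonnegative integer
\[
e(N)=\lim_{t\to1^-}(1-t)^{n-1}\rho([N](t))=-\rho(b_N'(1)).
\]

\begin{lemma}\label{lem:pure}
\begin{enumerate}
\item A nonzero map from a projective module of rank one to a projective module is injective. A nonzero map to a projective module of rank one has a cokernel of rank zero.
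\item If $N$ has projective dimension at most one, then every nonzero submodule of $N$ of rank zero has multiplicity at least one.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to underlying $A$-modules. Since $A$ is a domain, a nonzero submodule of a projective module has positive rank, which gives (1). If $N'$ has rank and multiplicity zero, then $\GKdim N'\le n-2$ by \cite[Corollary 2.2]{StZ}. The Cohen--Macaulay property gives $\Hom(N',A)=\Ext^1(N',A)=0$. Hence $\Hom(N',N)=0$, which gives (2).
\end{proof}

\begin{lemma}\label{lem:spec}
There is a self-adjoint idempotent $\pi\in K_0(H)\otimes\kk$, a polynomial in the $E_k$, such that the following hold in every $\cM^J$.
\begin{enumerate}
\item The $E_k$ are commuting normal operators. On each joint eigenspace $p(t)=\prod_{i=1}^n(1-\lambda_it)$ with $|\lambda_i|=1$. The eigenspace on which all $\lambda_i=1$ is $\kk\rho$.
\item $\pi$ is the orthogonal projection onto the sum $\cE$ of the eigenspaces on which exactly $n-1$ of the $\lambda_i$ equal $1$. The operator $1-\nu$ is invertible on $\cE$, and
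\[
p(t)=(1-t)^{n-1}(1-\nu t)\quad\text{on }\kk\rho\oplus\cE .
\]
\item If $N$ has rank zero, then its \emph{density} $\delta(N)=\lim_{t\to1^-}(1-t)^{n-1}[N](t)$ exists, has nonnegative entries, and equals
\[
\frac{e(N)}{|\rho|^2}\,\rho+(1-\nu)^{-1}\pi\, b_N(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E_k^*=E_{n-k}\nu^{-1}$, the $E_k$ generate a commutative $*$-subalgebra of $K_0(H)\otimes\kk$. The coefficients of $h(t)$ grow polynomially, so $|\lambda_i|\le1$. The product of the $\lambda_i$ is an eigenvalue of the permutation $\nu$, so $|\lambda_i|=1$. All $\lambda_i$ equal $1$ exactly when $V$ acts by $n$, and by the Perron--Frobenius theorem this happens only on $\kk\rho$.

Let $\pi$ be the idempotent of this subalgebra supported on the characters with exactly $n-1$ of the $\lambda_i$ equal to $1$. For these the remaining $\lambda_i$ is the value of $\nu$, which gives (2). On the orthogonal complement of $\kk\rho\oplus\cE$, the pole of $h(t)$ at $t=1$ has order at most $n-2$. This gives (3).
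\end{proof}

\subsection{Quasi-reflections}

Let $\cC_0$ consist of the $H$-modules on which each central quasi-reflection $u$ acts by $\epsilon(u)$. Thus $H$ is generated by quasi-reflections exactly when the trivial module is the only simple object of $\cC_0$.

\begin{lemma}\label{lem:C0}
For an $H$-module $X$,
\[
X\in\cC_0\iff \pi X=(\dim X)\pi\iff\la\pi(X-\dim X),1\ra=0 .
\]
Moreover, $\cC_0$ is a fusion subcategory of $\cC$.
\end{lemma}

\begin{proof}
We work in $\cM^K=\cC$. Central elements $u$ correspond bijectively to vectors $g$ through $\tr(u|_X)=\la X,g\ra$. The central quasi-reflections correspond to the joint eigenvectors in $\cE$. This gives the first equivalence for simple $X$.

Right multiplication by $X$ has norm $\dim X$, and $\la\pi X,1\ra=\la\pi X,\pi\ra$. Hence $\operatorname{Re}\la\pi X,1\ra\le(\dim X)\la\pi,1\ra$, with equality only if $\pi X=(\dim X)\pi$. This proves the second equivalence, and shows that $X$ satisfies these conditions if and only if all its summands do. The condition $\pi X=(\dim X)\pi$ is preserved by tensor products. A full subcategory of $\cC$ closed under sums, summands and tensor products is also closed under duals.
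\end{proof}

\section{Reduction to a cyclic group}\label{sec:red}

\subsection{Traces of an element of \texorpdfstring{$K$}{K}}

Fix $s\in K$, put $J=\la s\ra$, and work in $\cM^J$. The characters $\chi$ of $J$ act on $\cM^J$ by twisting the equivariant structure, $z\mapsto z\otimes\chi$. Since $J$ is cyclic, each vertex lies over a single $J$-orbit of simple objects of $\cM$, without multiplicity. Its rank is the size of this orbit, which is also the number of characters that fix it. For a vertex $z$ of rank one, put
\[
\tau_z=\sum_\chi\chi(s)^{-1}\,z\otimes\chi .
\]
For an object $N$, the number $\la N,\tau_z\ra$ is the trace of $s$ on $\Hom_{\cM}(z,N)$. The $\tau_z$ span the space
\[
\cW=\{x: x\otimes\chi=\chi(s)x\text{ for all }\chi\},
\]
which is stable under $K_0(H)$. The orthogonal projection of a vertex $z$ to $\cW$ is $\tau_z/|J|$ if $\rho(z)=1$, and is zero otherwise.

Each element of the centralizer $C_\Gamma(s)$ lifts to a $\cC$-module autoequivalence of $\cM^J$ commuting with the twists, because the obstruction lies in $H^2(J,\kk^\times)=0$. Let $\sG$ be the group of permutations of the vertices generated by these lifts and the twists. Let $\cO$ be the $\sG$-orbit of $o$. It consists of the vertices of rank one lying over $C_\Gamma(s)o$. Let $\cW_o$ be the span of the $\tau_z$ with $z\in\cO$.

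\begin{lemma}\label{lem:Wo}
The orthogonal projection onto $\cW_o$ commutes with the $E_k$.
\end{lemma}

\begin{proof}
Let $z$ be a vertex of rank one lying over $\gamma o$, and let $X\in\Rep K$. In $\cM$, the object $X\otimes z$ is a multiple of $z$. Conjugating by $\gamma$, we see that the trace of $s$ on $\Hom_\cM(z,X\otimes z)$ is the trace of $\gamma^{-1}s\gamma\in K$ on $X$. So $X$ multiplies $\tau_z$ by this number.

Now $\gamma^{-1}s\gamma$ is conjugate to $s$ in $K$ exactly when $\gamma\in C_\Gamma(s)K$, that is, when $z\in\cO$. Hence the element of $K_0(\Rep K)\otimes\kk$ whose character is the indicator function of the class of $s$ acts on $\cW$ as the projection onto $\cW_o$. By Hypothesis \ref{hyp}, it commutes with the $E_k$.
\end{proof}

Let $v$ be the orthogonal projection onto $\cE\cap\cW_o$. It commutes with the $E_k$ and with $\sG$. So $|v(z)|=|v(o)|$ for $z\in\cO$, while $v(z)=0$ for $z\notin\cO$.

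\subsection{The two cases}

For $z\in\cO$, let $U_z$ be the sum of the summands of $V\otimes z$ that lie outside $\cO$.

\begin{lemma}\label{lem:cases}
Suppose that $v(o)\ne0$. Then one of the following holds.
\begin{enumerate}
\item \emph{(Transitive case.)} Every vertex lies in $\cO$.
\item \emph{(Dihedral case.)} There is a character $\chi$ with $\chi(s)=-1$. For every $z\in\cO$ we have $\rho(U_z)=2$, $U_z\otimes\chi\cong U_z$ and $\nu v(z)=-v(z)$. Each of the other $n-2$ summands $z'$ of $V\otimes z$ satisfies $v(z')=v(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $r=\rho(U_z)$ is independent of $z\in\cO$. If $r=0$, then (1) holds because $V$ is irreducible. Suppose that $r>0$. By Lemma \ref{lem:Wo}, $\la V\otimes z,\tau_{z'}\ra=0$ for every vertex $z'\notin\cO$ of rank one. Hence $r\ne1$. Summing over the $n-r$ summands $z'$ of $V\otimes z$ in $\cO$ gives
\[
\sum v(z')=Vv(z)=(n-1+\nu)v(z).
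\]
The left side has norm at most $(n-r)|v(z)|$, and the right side has norm at least $(n-2)|v(z)|$. So $r=2$ and both bounds are attained. This forces $\nu v(z)=-v(z)$ and $v(z')=v(z)$.

If $U_z$ is a vertex of rank two, then it is fixed by a character of order two. Otherwise the vanishing of $\la V\otimes z,\tau_{z'}\ra$ shows that $U_z=z'\oplus(z'\otimes\chi)$ with $\chi(s)=-1$.
\end{proof}

The next proposition is proved in Sections \ref{sec:trans} and \ref{sec:dih}, one case at a time.

\begin{proposition}\label{prop:key}
Suppose that $v(o)\ne0$, and let $z$ be a vertex with $v(z)\ne\rho(z)v(o)$. Then there is an injective map $F\to P_z$, with $F$ projective and generated in positive degrees, whose cokernel contains no vertex that occurs in $X_0\otimes o$ for any $X_0\in\cC_0$.
\end{proposition}

\begin{corollary}\label{cor:key}
Let $X\notin\cC_0$ be a simple $H$-module. There are an $H$-module $X'$ containing $X$ and an injective map $F\to A\otimes X'$ of modules in $\cC$ such that $F$ is projective and generated in positive degrees, and the cokernel has no simple $H$-submodule in $\cC_0$.
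\end{corollary}

\begin{proof}
By Lemma \ref{lem:C0}, the trivial module has a nonzero coefficient in $\pi(X-\dim X)$. The multiplicity of the trivial module in $N\in\cM^K$ is the average over $s\in K$ of the trace of $s$ on $\Hom_\cM(o,N)$. So there is an $s\in K$ for which
\[
\la X\otimes o-(\dim X)\,o,\ \pi\tau_o\ra\neq0\quad\text{in }\cM^{\la s\ra}.
\]
Since $\pi\tau_o=|J|\,v(o)$, we get $v(o)\ne0$ and $v(X\otimes o)\ne(\dim X)v(o)$. Hence Proposition \ref{prop:key} applies to some summand $z$ of $X\otimes o$. Apply the exact functor $\Ind$ to the map it provides, and put $X'=\Ind z$. Both assertions follow by adjunction.
\end{proof}

\section{The transitive case}\label{sec:trans}

In this section $\sG$ is transitive on the vertices. So they all have rank one, and $|\pi z|$ is independent of $z$.

\subsection{Densities of arrows}

An \emph{arrow} from $z'$ to $z$ is a monomorphism $z'\to V\otimes z$. By Lemma \ref{lem:pure}, it induces an injective map $P_{z'}(-1)\to P_z$. The cokernel has projective dimension one and multiplicity one. We call its density $\delta$ the density of the arrow. By Lemma \ref{lem:spec},
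\[
(1-\nu)\delta=\pi(z-z').
\]
Let $\Delta$ be the set of densities of arrows with $\pi z\ne\pi z'$. Since $\nu$ commutes with $V$, the set $\Delta$ is stable under $\nu$. For $\delta\in\Delta$, put $u_\delta=\frac12|(1-\nu)\delta|^2>0$.

\begin{lemma}\label{lem:step}
Consider an arrow from $z'$ to $z$ with density $\delta\in\Delta$, and let $\delta'\in\Delta$. Then $\delta'(z)-\delta'(z')$ equals $u_\delta$ if $\delta'=\delta$, equals $-u_\delta$ if $\delta'=\nu\delta$, and is zero otherwise. Moreover,
\[
\delta(z)-(\nu\delta)(z)=u_\delta .
\]
Along all other arrows, every element of $\Delta$ is constant.
\end{lemma}

\begin{proof}
Since $\delta'\in\kk\rho\oplus\cE$, we have $\delta'(z)-\delta'(z')=\la\delta',\pi(z-z')\ra$. This proves the last assertion, and shows that the difference equals
\[
B(\delta,\delta'):=\la\delta',(1-\nu)\delta\ra .
\]
Clearly $B(\delta,\delta)=u_\delta=u_{\nu\delta}$, and $B(\delta,\delta')=-B(\delta',\nu\delta)$. So for the first assertion it suffices to show that $B(\delta,\delta')>0$ implies $\delta'=\delta$.

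Let $N$ and $N'$ be cokernels of arrows with densities $\delta$ and $\delta'$, where $N$ comes from the given arrow. Then $\Hom(N,N')_d$ is the kernel of
\[
\Hom(P_z,N')_d\longrightarrow\Hom(P_{z'},N')_{d+1}.
\]
If $\delta'(z)>\delta'(z')$, these maps cannot all be injective. So there is a nonzero map $N\to N'(d)$. Its image has multiplicity one by Lemma \ref{lem:pure}(2). Its kernel and cokernel therefore have multiplicity zero, and hence density zero. Thus $\delta=\delta'$.

Finally, $\pi z'=\pi z-(1-\nu)\delta$ has the same norm as $\pi z$. This says that $\la z,(1-\nu)\delta\ra=u_\delta$.
\end{proof}

\subsection{Colorings of the vertices}

\begin{lemma}\label{lem:color}
Let $\delta_j=\nu^j\delta_0$, for $j\in\ZZ/r\ZZ$, be an orbit of $\nu$ on $\Delta$, and put $u=u_{\delta_0}$. There are a constant $\mu$ and a coloring $c$ of the vertices by $\ZZ/r\ZZ$ such that
\[
\delta_j=\mu\rho+u\mathbf 1_j,
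\]
where $\mathbf 1_j$ is the sum of the vertices of color $j$. Every vertex $z$ receives an arrow from a vertex of color $c(z)+1$.
\end{lemma}

\begin{proof}
Let $n_j(z)$ be the number of summands $z'$ of $V\otimes z$, counted with multiplicity, whose arrow has density $\delta_j$. By Lemma \ref{lem:step},
\[
\la V\otimes z,\delta_j\ra-n\delta_j(z)=u\big(n_{j-1}(z)-n_j(z)\big).
\]
Since $V^*=n-1+\nu^{-1}$ on $\kk\rho\oplus\cE$, the left side equals $\delta_{j-1}(z)-\delta_j(z)$. So $\delta_j(z)-un_j(z)$ is independent of $j$. Lemma \ref{lem:step} now gives
\begin{equation}\label{eq:stair}
n_j(z)>0\ \Longrightarrow\ n_j(z)=n_{j+1}(z)+1 .
\end{equation}
In particular some $n_j(z)$ is zero, and $un_j(z)=\delta_j(z)-\min_i\delta_i(z)$.

Passing from $z$ to $z'$ along an arrow of density $\delta_j$ interchanges the values of $\delta_j$ and $\delta_{j+1}$, and so interchanges $n_j$ and $n_{j+1}$. Arrows whose density is not in the orbit change nothing. Since $V$ is irreducible, $\mu=\min_i\delta_i(z)$ and the multiset of the $n_j(z)$ are independent of $z$.

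If some $n_j(z)\ge2$, then by \eqref{eq:stair} the sequence $(n_j(z))$ has consecutive terms $2,1,0$. At a neighboring vertex these become $1,2,0$, contradicting \eqref{eq:stair}. So all terms are $0$ or $1$, and no two consecutive terms are $1$. If two terms were $1$, we could follow arrows to advance one of them until it was next to another, again a contradiction. Not all terms are zero, since $\delta_0\in\Delta$. We let $c(z)$ be the unique $j$ with $n_j(z)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} in the transitive case]
Since $v(z)\ne v(o)$, we have $\pi z\ne\pi o$. Joining $z$ to $o$ by arrows expresses $\pi(z-o)$ as a linear combination of elements of $\Delta$. Hence $\delta(z)\ne\delta(o)$ for some $\delta\in\Delta$, and the corresponding coloring has $c(z)\ne c(o)$.

Let $N$ be the cokernel of an arrow to $z$ from a vertex $z'$ of color $c(z)+1$. The vectors $\mathbf 1_j$ lie in $\kk\rho\oplus\cE$ and satisfy $\nu\mathbf 1_j=\mathbf 1_{j+1}$. So
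\[
\la[N](t),\mathbf 1_j\ra=(1-t)^{1-n}\sum_{k\ge0}t^k\la z-tz',\mathbf 1_{j-k}\ra=(1-t)^{1-n}\,\mathbf 1_j(z),
\]
because the sum telescopes. Thus $N$ contains only vertices of color $c(z)$.

If $X_0\in\cC_0$, then $\pi(X_0\otimes o)=(\dim X_0)\pi o$. All the vectors $\pi y$ have the same norm, so each summand $y$ of $X_0\otimes o$ has $\pi y=\pi o$. Hence $c(y)=c(o)$, and $y$ does not occur in $N$.
\end{proof}

\section{The dihedral case}\label{sec:dih}

In this section we assume that Lemma \ref{lem:cases}(2) holds. Put
\[
Y_\pm=\{y: v(y)=\pm v(o)\}\subseteq\cO,\qquad a_\pm=\sum_{y\in Y_\pm}y,\qquad f=|Y_+| .
\]
Twisting by $\chi$ interchanges $Y_+$ and $Y_-$. The stabilizer $\sG_+$ of $v(o)$ in $\sG$ is transitive on each of these two sets. Define an additive weight by
\[
w(x)=\frac12\left(\rho(x)-\frac{\operatorname{Re}\la v(x),v(o)\ra}{|v(o)|^2}\right).
\]
A vertex $z$ has $0\le w(z)\le\rho(z)$. The first equality holds exactly on $Y_+$, and the second exactly on $Y_-$. For $y\in Y_+$, Lemma \ref{lem:spec}(2) gives $w(E_k\otimes y)=\binom{n-1}{k-1}$.

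\subsection{A family of modules of codimension two}

\begin{lemma}\label{lem:line}
For each $y\in Y_+$ there are a vertex $y^*\in Y_-$ and an exact sequence
\[
0\to P_{y^*}(-2)\to P_{U_y}(-1)\to P_y\to L_y\to0,
\]
where the middle map is induced by $U_y\subseteq V\otimes y$. The module $L_y$ contains only vertices of $Y_+$.
\end{lemma}

\begin{proof}
Write $V\otimes y=Z\oplus U_y$, where $Z$ is a sum of $n-2$ vertices of $Y_+$. We have
\[
E_2\otimes y\subseteq(V\otimes Z)\oplus(V\otimes U_y),\qquad w(E_2\otimes y)=n-1,\qquad w(V\otimes Z)=n-2 .
\]
So $\Sigma=(E_2\otimes y)\cap(V\otimes U_y)$ has weight at least one. It is the degree two part of the kernel $M$ of $P_{U_y}(-1)\to P_y$.

For the moment we forget the equivariant structure and work in $\cM$, where $U_y=z_1\oplus z_2$. The cokernel of $P_{z_1}(-1)\to P_y$ has projective dimension one and multiplicity one, and it contains $z_2$ in degree one. By Lemma \ref{lem:pure}(2), its quotient $L_y$ has multiplicity zero.

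Any simple summand $y'$ of $\Sigma$ gives an injective map $P_{y'}(-2)\to M$. Since $1-2t+t^2$ has a double zero at $t=1$, the cokernel of this map has rank and multiplicity zero. It is a submodule of $P_{U_y}(-1)/P_{y'}(-2)$, so it vanishes by Lemma \ref{lem:pure}(2). Thus $\Sigma$ has rank one, and $M=P_\Sigma(-2)$.

Back in $\cM^J$, the vertex $y^*=\Sigma$ has rank one and weight at least one, so it lies in $Y_-$. From $[L_y]=h(t)(y-tU_y+t^2y^*)$ we compute
\[
\rho([L_y])=(1-t)^{2-n},\qquad v([L_y])=\frac{(1-t^2)\,v(y)}{(1-t)^{n-1}(1+t)}=(1-t)^{2-n}v(y).
\]
Hence $w([L_y])=0$, which is the last assertion.
\end{proof}

\subsection{The Hilbert series}

The sequences of Lemma \ref{lem:line} are permuted by $\sG_+$. Summing over $y\in Y_+$, we get $\sum[L_y]=(1-t)^{2-n}a_+$ and $\sum y^*=a_-$. The vector $a_1=\sum U_y$ is fixed by twisting by $\chi$. Therefore
\[
p(t)a_\pm=(1-t)^{n-2}(a_\pm-ta_1+t^2a_\mp).
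\]
Put $a_0=a_++a_-$ and $\sigma=V-(n-2)$. Then $a_+-a_-$ lies in $\cE$, and $\nu$ acts on it by $-1$. Also $\sigma a_0=2a_1$, and
\[
p(t)a_0=(1-t)^{n-2}(1-\sigma t+t^2)a_0 .
\]
By Lemma \ref{lem:spec}(1), on each eigenspace in which $a_0$ has a nonzero component we have $\nu=1$ and $\sigma=2\cos\theta$ with $\theta\in[0,\pi]$. (In this interval, and in $2\pi/m$ below, $\pi$ is the real number.) Define $a_k=\cos(k\theta)\,a_0$, which agrees with the notation $a_0$, $a_1$.

The $a_k$ have integer entries, because $a_{k+1}=\sigma a_k-a_{k-1}$. They are fixed by $\sG_+$, are orthogonal to $a_+-a_-$, and have $\rho(a_k)=2f$. Expanding $(1-t^2)/(1-2t\cos\theta+t^2)$, we obtain
\begin{equation}\label{eq:h1}
h(t)a_\pm=h(t)^*a_\pm=\frac{a_\pm+\sum_{k\ge1}a_kt^k}{(1-t)^{n-2}(1-t^2)} .
\end{equation}

\begin{lemma}\label{lem:period}
The number $m=|\rho|^2/2f$ is an integer, and $m\geq 2$. We have
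\[
a_{m+k}=a_k,\qquad a_{m-k}=a_k,\qquad a_0+\dots+a_{m-1}=\rho .
\]
The vectors $a_k$ with $0\le k\le m/2$ are orthogonal, and $|a_k|^2=f$ for $0<k<m/2$.
\end{lemma}

\begin{proof}
There are vertices outside $Y_\pm$, so $m>1$. We first show that a nonzero map $P_y(-k)\to P_{y'}$ with $y\in Y_+$ and $y'\in Y_-$ has $k\ge m$. The map is injective, and its cokernel has multiplicity $k$. Let $\delta$ be the density of the cokernel, and let $\delta_-$ be the component of $\delta$ on which $\nu=-1$. Averaging the nonnegative vectors $\nu^i\delta$ over even $i$, and then over odd $i$, shows that both vectors
\[
k\rho/|\rho|^2\pm\delta_-
\]
are nonnegative. By Lemma \ref{lem:spec}(3), $\la\delta_-,a_+-a_-\ra=\frac12\la y'-y,a_+-a_-\ra=-1$. Hence $1\le2fk/|\rho|^2$, as claimed.

Write
\[
\kappa_k=\la a_k,a_0\ra/2f=\int\cos k\theta\,d\mu,
\]
where $\mu$ is the spectral probability measure of $a_0$. By \eqref{eq:h1}, the maps from the $P_y$ with $y\in Y_+$ to the $P_{y'}$ with $y'\in Y_-$ have Hilbert series
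\[
\la h(t)a_-,a_+\ra=\frac{f\sum_{k\ge1}\kappa_kt^k}{(1-t)^{n-2}(1-t^2)} .
\]
So $\kappa_k=0$ for $0<k<m$. The eigenspace with $\theta=0$ is $\kk\rho$, so $\mu(\{0\})=1/m$. With $m'=\lceil m\rceil$, the Fej\'er kernel gives
\[
m'=\int\Big|\sum_{j=0}^{m'-1}e^{\sqrt{-1}\,j\theta}\Big|^2d\mu\ \ge\ \frac{m'^2}{m}.
\]
Thus $m'=m$, equality holds, and $\mu$ is supported on the multiples of $2\pi/m$. The three identities follow. The last assertions follow from $\la a_j,a_k\ra=f(\kappa_{j+k}+\kappa_{j-k})$.
\end{proof}

For $0<k<m$, the vector $a_k$ is constant on $Y_+$ and on $Y_-$, and is orthogonal to $a_\pm$. So it vanishes on $Y_\pm$. Put
\[
g(t)=\frac1{(1-t)^{n-2}(1-t^2)(1-t^m)},\qquad q_z(t)=\sum_{0<k<m}a_k(z)t^k .
\]
Write $P_\pm=\bigoplus_{y\in Y_\pm}P_y$. Then \eqref{eq:h1} and Lemma \ref{lem:period} give the following Hilbert series.

\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
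 & $z\in Y_+$ & $z\in Y_-$ & $z\notin Y_\pm$\\
\hline\hline
$\Hom(P_+,P_z)$ & $g$ & $t^mg$ & $q_zg$\\
\hline
$\Hom(P_z,P_-)$ & $t^mg$ & $g$ & $q_zg$\\
\hline
\end{tabular}
\end{center}

In particular there is a bijection $y\mapsto y^+$ from $Y_-$ to $Y_+$, together with maps $j_y\colon P_{y^+}(-m)\to P_y$ that form a basis of $\Hom(P_+,P_-)_m$. For $z\notin Y_\pm$ we have $q_z(1)=\rho(z)$ and $t^mq_z(1/t)=q_z(t)$. Let $k(z)\le m/2$ be the order of $q_z$ at $t=0$.

\subsection{Construction of the maps}

\begin{lemma}\label{lem:maps}
For each $z\notin Y_\pm$ there is an injective map $\bigoplus_iP_{y_i}(-k_i)\to P_z$ with $y_i\in Y_+$ and $\sum_it^{k_i}=q_z(t)$.
\end{lemma}

\begin{proof}
\emph{Step 1: vertices of rank one.} Suppose that $\rho(z)=1$. A nonzero map $P_y(-k(z))\to P_z$ with $y\in Y_+$ is injective. So $q_zg\ge t^{k(z)}g$ coefficientwise, and $q_z(t)\ge t^{k(z)}$ for $0<t<1$. Both sides equal $1$ at $t=1$, so $m/2=q_z'(1)\le k(z)$. Hence $q_z=t^{m/2}$, and this map is the one required.

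\emph{Step 2: an induction.} Put $Y_k=\{z\notin Y_\pm:k(z)=k\}$. We prove the following statement for $0<k<m/2$ by induction.
\begin{itemize}
\item[$(*_k)$] The vector $a_k$ is the indicator function of $Y_k$, and $Y_k$ consists of $f$ vertices of rank two. For $z\in Y_k$, the space $\Hom(P_z,P_-)_k$ is spanned by a map $\psi_z$ with target $P_{y(z)}$, and $j_{y(z)}=\psi_z\varphi'_z$ for some $\varphi'_z$.
\end{itemize}
Let $0<k\le m/2$, and assume $(*_i)$ for $0<i<k$. We first draw two consequences, which also hold for $k=m/2$.

(a) \emph{The vector $a_k$ is nonnegative, with support $Y_k$.} This is clear at vertices with $k(z)\ge k$. Let $z\in Y_i$ with $i<k$. The cokernel of $\psi_z$ has rank zero, so composition with $\psi_z$ embeds $\Hom(P_{y(z)},P_-)$ in $\Hom(P_z,P_-)$. Hence $(q_z-t^i)g$ has nonnegative coefficients. It has no terms of degree less than $k$, so $a_k(z)\ge0$. Since $\la a_k,a_i\ra=0$, we get $a_k(z)=0$. It also follows that every map $P_z\to P_-$ of degree $k$ factors through $\psi_z$.

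(b) \emph{For each $y\in Y_-$ we have $j_y=\psi\varphi$, where $\psi\colon P_z(-k)\to P_y$ and $z\in Y_k$.} Since $A$ is generated in degree one, $j_y$ is a sum of composites $\psi\varphi$ through various $P_z$, with $\deg\psi=k$ and $\deg\varphi=m-k$. We use that $\Hom(P_+,P_-)$ vanishes in degrees less than $m$. If $z\in Y_\pm$, then one of the two factors is zero. If $z\in Y_i$ with $i<k$, then $\psi$ factors through $\psi_z$, and $\psi_z\varphi=0$ because it has degree $m-k+i$. If $k(z)>k$, then $\psi=0$. So some composite through a vertex of $Y_k$ is nonzero, and it is a multiple of $j_y$.

Now let $k<m/2$. By (b), $\sum_za_k(z)\ge f$. By Step 1, the vertices of $Y_k$ have rank at least two, while $\sum_z\rho(z)a_k(z)=2f$. So they all have rank two, and $\sum_za_k(z)=f=\sum_za_k(z)^2$. Thus $a_k$ is an indicator function. By (b), $z\mapsto y(z)$ maps $Y_k$ onto $Y_-$, so it is a bijection. Then (b) provides the maps $\varphi_z'$, and $(*_k)$ is proved.

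\emph{Step 3: vertices with $k(z)<m/2$.} Let $z\in Y_k$ with $k<m/2$. By Step 2, $q_z=t^k+t^{m-k}$. Let $\varphi_z\colon P_y(-k)\to P_z$ be a nonzero map with $y\in Y_+$. Then $\psi_z\varphi_z=0$, because it has degree $2k<m$. The maps $\varphi_z$ and $\psi_z\varphi_z'$ are injective. So $(\varphi_z,\varphi_z')$ is injective, and its degrees are $k$ and $m-k$.

\emph{Step 4: vertices with $k(z)=m/2$.} Here $q_z=\rho(z)t^{m/2}$. For $y\in Y_-$, the number
\[
\sum_{z\in Y_{m/2}}\rho(z)\dim\Hom(P_z,P_y)_{m/2}
\]
is independent of $y$, by the transitivity of $\sG_+$. Its sum over $y$ is $\rho(a_{m/2})=2f$, so it equals $2$. Thus every $z\in Y_{m/2}$ has rank at most two.

Suppose that $\rho(z)=2$. Then $\Hom(P_z,P_-)_{m/2}$ has a basis $\psi_1,\psi_2$ with distinct targets $P_{y_1},P_{y_2}$. Up to a scalar, $\psi_i$ is the only map of degree $m/2$ to $P_{y_i}$ from a vertex of $Y_{m/2}$. By (b), $j_{y_i}=\psi_i\varphi_i$ for some $\varphi_i$. Since $y_1^+\ne y_2^+$, we have $\psi_1\varphi_2=\psi_2\varphi_1=0$. So $(\varphi_1,\varphi_2)$ is injective.
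\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} in the dihedral case]
By assumption $z\notin Y_+$. Take the map $j_z$ if $z\in Y_-$, and the map of Lemma \ref{lem:maps} otherwise. By the table, this injective map becomes bijective after applying $\Hom(P_+,-)$. So its cokernel contains no vertex of $Y_+$. If $X_0\in\cC_0$, then $v(X_0\otimes o)=(\dim X_0)v(o)$. Hence $w(X_0\otimes o)=0$, and every summand of $X_0\otimes o$ lies in $Y_+$.
\end{proof}

\section{The rings of invariants}\label{sec:inv}

For an $H$-module $N$, let $N^0$ be the sum of its submodules that lie in $\cC_0$. By Lemma \ref{lem:C0}, $S=A^0$ is a graded subalgebra of $A$ containing $A^H$. For $H=\kk G$, it is the fixed ring of the subgroup generated by the quasi-reflections.

\begin{theorem}\label{thm:free}
The algebra $A$ is a free left $S$-module. In particular, $S$ has finite global dimension.
\end{theorem}

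\begin{proof}
Let $T=\Tor_1^S(\kk,A)$, which is a graded $H$-module. For an $H$-module $X$, put $T_X=\Tor_1^S(\kk,(A\otimes X)^0)$. Since $\cC_0$ is a fusion subcategory, $(X_0\otimes N)^0=X_0\otimes N^0$ for $X_0\in\cC_0$. Applying this to the bar complex gives $T_X=(T\otimes X)^0$. So to prove that $T=0$, it suffices to show that $T_X=0$ for every simple $X$.

If $X\in\cC_0$, then $(A\otimes X)^0=S\otimes X$ is free, so $T_X=0$. Suppose that some $T_X$ is nonzero. Let $d$ be the least degree in which any $T_X$ is nonzero, and choose a simple $X$ with $(T_X)_d\neq0$. Then $X\notin\cC_0$. Write the map of Corollary \ref{cor:key} as
\[
\bigoplus_i(A\otimes X_i)(-k_i)\longrightarrow A\otimes X',\qquad k_i>0 .
\]
The exact functor $(-)^0$ kills its cokernel, so turns it into an isomorphism of left $S$-modules. Hence $\bigoplus_iT_{X_i}(-k_i)\cong T_{X'}$. In degree $d$ the left side is zero and the right side is not, a contradiction.

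Thus $T=0$ and $A$ is free over $S$. The Koszul resolution is then a finite free resolution of $\kk$ over $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(2)$\Rightarrow$(1). In this case $S=A^H$, so we may apply Theorem \ref{thm:free} and Lemma \ref{lem:free}.

(1)$\Rightarrow$(3). We work in $\cC$, where $\Hilb\,(A\otimes X)^H=\la h(t)X,1\ra$. By Lemma \ref{lem:spec}, this series has leading term $(\dim X/\dim H)(1-t)^{-n}$ at $t=1$. By Lemma \ref{lem:free}, $A\otimes X$ is free over $A^H$, and so is its summand $(A\otimes X)^H$. Therefore
\[
\Hilb\,(A\otimes X)^H=f_X(t)\Hilb A^H,
\]
where $f_X$ is a polynomial with nonnegative coefficients and $f_X(1)=\dim X$. If $X$ is simple and nontrivial, then $f_X(0)=0$, so $f_X'(1)>0$. Hence $(f_X(t)-\dim X)\Hilb A^H$ has a pole of order $n-1$.

(3)$\Rightarrow$(2). If $X\in\cC_0$, then $X-\dim X$ is orthogonal to $\kk\rho\oplus\cE$ by Lemma \ref{lem:C0}. So $\la h(t)(X-\dim X),1\ra$ has a pole of order at most $n-2$. By (3), a simple such $X$ is trivial.
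\end{proof}

\section{Applications and a counterexample}\label{sec:app}

We first record what the theorem says about the question of \cite{FKMW1} on bicrossed products.

\begin{corollary}
Let $H=\kk^G\#^\tau_\sigma\kk K$ act homogeneously and inner-faithfully on a Cohen--Macaulay quantum polynomial ring $A$. Suppose that either
\begin{enumerate}
\item the classes $A_i$ are central in $K_0(H)$, or
\item the quotient map $H\to\kk K$ is cocentral, and the classes $A_i$ commute with one another.
\end{enumerate}
Then $H$ is a reflection Hopf algebra for $A$ if and only if it is generated by quasi-reflections.
\end{corollary}

\begin{proof}
In case (2), the classes of the objects of $\Rep K$ are central in $K_0(H)$. So Hypothesis \ref{hyp} holds in both cases.
\end{proof}

In \cite{FKMW1} it was found that several reflection Hopf algebras have the same Grothendieck rings as complex reflection groups. The next result shows that such a coincidence, when it matches the classes of the $A_i$ with symmetric powers, forces regularity.

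\begin{corollary}\label{cor:transfer}
Let a group-theoretical Hopf algebra $H$ act homogeneously and inner-faithfully on a Cohen--Macaulay quantum polynomial ring $A$. Let $W\subseteq\mathrm{GL}(U)$ be a finite group. Suppose that a ring isomorphism $K_0(H)\to K_0(\kk W)$ takes simple modules to simple modules, and takes $A_i$ to $\operatorname{Sym}^iU$ for all $i$. Then $A^H$ is AS regular if and only if $W$ is generated by pseudo-reflections.
\end{corollary}

\begin{proof}
The ring $K_0(H)$ is commutative, and the isomorphism preserves dimensions. So condition (3) of Theorem \ref{thm:main} holds for $(A,H)$ exactly when it holds for $(\operatorname{Sym}U,\kk W)$.
\end{proof}

\begin{example}
In \cite[Section 4]{FKMW1}, the Masuoka algebra $\mathcal B_{4m}$ acts inner-faithfully on $A^\pm=\kk\la u,v\ra/(u^2\pm\lambda^iv^2)$, and $K_0(\mathcal B_{4m})$ is identified with the Grothendieck ring of the dihedral group of order $4m$. For $A^-$, the module $\nu$ corresponds to the determinant of the reflection representation. So the invariant ring is regular by Corollary \ref{cor:transfer}. For $A^+$, the module $\nu$ is trivial. Then $\cE=0$, and the invariant ring is not regular. Both conclusions agree with the computations made there.
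\end{example}

Condition (3) makes sense for any AS regular algebra, with $n$ its GK dimension. We end by showing that it is not sufficient in that generality. The example is a group coaction on a down-up algebra; such coactions were studied in \cite{CKZ}.

\begin{example}\label{ex:cubic}
Let $A=\kk\la u,v\ra/(u^2v-vu^2,\,uv^2-v^2u)$, a noetherian AS regular algebra of dimension three. The relations say that letters at distance two in a word may be interchanged. So a basis of $A$ is indexed by the vectors $\alpha\in\mathbb N^4$ that count the letters $u,v$ in odd positions and the letters $u,v$ in even positions. These are the vectors whose weight $\alpha_1+\alpha_2-\alpha_3-\alpha_4$ is $0$ or $1$.

Let $u$ and $v$ act on $(\ZZ/2\ZZ)^4$ by
\[
u(x)=(x_3+1,x_4,x_1,x_2),\qquad v(x)=(x_3,x_4+1,x_1,x_2).
\]
They generate a group $G$ of order $16$ that grades $A$, and the $G$-degree of a word records $\alpha$ modulo $2$. The component indexed by $\varepsilon\in\{0,1\}^4$ has a basis of vectors $\varepsilon+2\beta$, where $\beta\in\mathbb N^4$ has a fixed weight equal to $0$, $1$ or $-1$. Its Hilbert series is accordingly
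\[
t^{|\varepsilon|}\,\frac{1+t^4}{(1-t^4)^3}\qquad\text{or}\qquad t^{|\varepsilon|}\,\frac{2t^2}{(1-t^4)^3},
\]
where $|\varepsilon|$ is the sum of the entries.

For $H=\kk^G$, the invariant ring is the component with $\varepsilon=0$. The quotient of either series by $\Hilb A^H$ has value $1$ and derivative $|\varepsilon|$ at $t=1$. So condition (3) holds. But $\Hilb A^H=(1+t^4)/(1-t^4)^3$ is not the reciprocal of a polynomial, so $A^H$ is not AS regular.
\end{example}

\end{document}
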